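\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{mainlem}{Main technical lemma}
\newtheorem*{maincor}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\tors}{\mathrm{Tors}}

\title{Numerical flatness of strongly pseudoeffective bundles\\
via the fibrewise energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of X.~Wu: on a compact K\"ahler manifold,
strongly pseudoeffective vector bundles with $c_1=0$ are numerically flat.
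Segre currents are replaced by one function on the base, the Monge--Amp\`ere
energy along the fibres, so that no product of singular currents is needed.
The version for reflexive sheaves follows from Cramer's rule, and holds for
torsion-free sheaves.
\end{abstract}

\section{Introduction}

Numerically flat vector bundles, those which are nef together with their dual,
are a basic tool in the structure theory of compact K\"ahler manifolds
\cite{DPS94}. On such a manifold they are exactly the nef bundles with $c_1=0$.
The bundles met in applications often carry only singular metrics, and one needs
to know that the vanishing of $c_1$ allows the singularities to be removed.

Call a bundle $E$ on $X$ strongly pseudoeffective (strongly psef) if
$\cO_{\PP(E)}(1)$ has metrics with analytic singularities, with arbitrarily small
negative part of the curvature, whose poles do not dominate $X$. The purpose of
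this note is to give a simple proof of the following result of Wu \cite{Wu}.

\begin{mainthm}
On a compact K\"ahler manifold, every strongly psef vector bundle $E$ with
$c_1(E)=0$ is nef, hence numerically flat.
\end{mainthm}

On projective manifolds this was proved by Cao and H\"oring
\cite[Section 2.B]{CH}, by restriction to complete intersection curves; see
\cite{CCM}, \cite{HIM} for reflexive sheaves. Wu's proof rests on a construction
of Segre currents. These are limits of direct images of singular Monge--Amp\`ere
products. The existence of the limit is obtained by resolution of singularities,
its independence of an auxiliary potential by support theorems and mass
estimates, and its Lelong numbers are then estimated from those of the products.
Recently Cao, Deng and Matsumura \cite{CDM} proved a more general theorem, valid
on klt K\"ahler spaces, by combining Jordan--H\"older filtrations,
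Hermitian--Einstein metrics and the positivity of direct images.

We use none of these tools. Let $r$ be the rank of $E$, let
$\pi:\PP(E)\to X$ be the projection, and let $\omega$ be a K\"ahler form on $X$.
Let $\theta$ be the Chern form of $\cO_{\PP(E)}(1)$ induced by a smooth Hermitian
metric $h$ on $E$, and write $\theta_\varphi=\theta+dd^c\varphi$.

\begin{mainlem}
Let $\varphi$ be a quasi-psh function on $\PP(E)$ with
$\theta_\varphi\ge-\varepsilon\pi^*\omega$, smooth over the complement of an
analytic set $Z\subsetneq X$. Then
$$u(x)=\sum_{j=0}^{r-1}\int_{\pi^{-1}(x)}\varphi\,\theta_\varphi^j\wedge\theta^{r-1-j},
\qquad x\in X\setminus Z,$$
extends to a quasi-psh function on $X$, and for all $p\in\PP(E)$
$$c_1(E,h)+r\varepsilon\omega+dd^cu\ge0,\qquad
\nu(u,\pi(p))\ge\min(\nu(\varphi,p),1)^r.$$
\end{mainlem}

The idea is that $u(x)$ is an increasing function of $\varphi|_{\pi^{-1}(x)}$.
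To detect a pole of $\varphi$ we may therefore replace $\varphi$, on the nearby
fibres where it is smooth, by an explicit larger function. The energy of that
function is estimated by a linear change of variables. If $c_1(E)=0$, the first
inequality forces the Lelong numbers of $u$ to be $O(\varepsilon)$. Those of
$\varphi$ are then $O(\varepsilon^{1/r})$, and we conclude, as Wu does, by
Demailly's regularization theorem. Apart from that theorem, the proof uses only
Stokes' formula and textbook facts on psh functions and analytic sets.

Following \cite{Wu}, a torsion-free sheaf is called strongly psef if it becomes a
strongly psef bundle, modulo torsion, on some modification.

\begin{maincor}
On a compact K\"ahler manifold, every strongly psef torsion-free sheaf $\cF$ with
$c_1(\cF)=0$ is locally free and numerically flat.
\end{maincor}

For reflexive $\cF$ this is proved in \cite{Wu} from the filtration theorem of
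\cite{DPS94}, which depends on the Uhlenbeck--Yau theorem, and from an extension
theorem for $H^1$. Here local freeness comes from linear algebra. Note that
\cite{CDM} uses a weaker positivity condition for sheaves which are not locally
free. We treat neither that condition nor singular spaces.

Several ingredients are borrowed. The plan of bounding Lelong numbers and then
regularizing is that of \cite{CH}, where a key lemma is credited to Demailly, and
of \cite{Wu}. The bound $\min(\nu,1)^r$ is the one Wu obtains for his first Segre
current. The function $u$ is the Aubin--Mabuchi energy, or the weight of the
metric on a Deligne pairing \cite{Del}, and its variation and curvature formulas
are classical. Its asymptotics in one-parameter degenerations are studied for
instance in \cite{PRS}, \cite{Reb}. It also appears, for smooth $\varphi$, in two
remarks at the end of \cite[Section 4]{Wu}, but is not used there to prove the
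theorem. Our contribution is to observe that its monotonicity gives the Lelong
number bound directly.

Section 2 fixes the notation and states the results we quote. Section 3 contains
two lemmas on sheaves, needed only for the Corollary. The technical lemma is
proved in Section 4, and the Main Theorem and the Corollary in Section 5.

\section{Strongly pseudoeffective bundles}

Manifolds are connected, $dd^c=\frac{i}{2\pi}\partial\overline\partial$, and Chern
classes are taken in real cohomology. The Lelong number $\nu(u,x)$ of a quasi-psh
function is the largest $\gamma$ such that $u\le\gamma\log|z|^2+O(1)$ near $x$, in
coordinates $z$ centred at $x$. We use the following three standard facts, in
which $\beta$ is any smooth closed real $(1,1)$-form.

\begin{itemize}
\item[(F1)] \emph{Removable singularities} \cite[Chap.~I, \S5]{agbook}.
Let $Z$ be a proper analytic subset of a complex manifold $M$. Let $u$ be smooth
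and bounded above on $M\setminus Z$, with $\beta+dd^cu\ge0$. Then the extension of
$u$ by upper limits is quasi-psh, and satisfies $\beta+dd^cu\ge0$ on $M$.

\item[(F2)] \emph{Mass bounds Lelong numbers} \cite[Chap.~III, \S\S5--6]{agbook}.
For a compact K\"ahler manifold $(X,\omega)$ of dimension $n$ there is a constant
$C_X$ such that
$\nu(u,x)\le C_X\int_X\beta\wedge\omega^{n-1}$
for all $x$, whenever $u$ is quasi-psh and $\beta+dd^cu\ge0$. This is Lelong's
monotonicity formula in coordinate balls of a fixed radius.

\item[(F3)] \emph{Regularization} \cite[Main Theorem 1.1]{Dem92}.
For a compact Hermitian manifold $(M,\Omega)$ there is a constant $A$ with the
following property. If $\varphi$ is quasi-psh,
$\beta+dd^c\varphi\ge-\varepsilon\Omega$ and $c>0$, then there is a quasi-psh
function $\varphi'$, smooth outside $\{\nu(\varphi,\cdot)\ge c\}$, with
$\beta+dd^c\varphi'\ge-(\varepsilon+Ac)\Omega$.
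\end{itemize}

From now on $(X,\omega)$ is a compact K\"ahler manifold of dimension $n$, and
$(E,h)$ is a holomorphic bundle of rank $r\ge1$ with a smooth Hermitian metric.
Points of $\PP(E)$ are lines $[\xi]$ in $E^*$, and
$\theta=dd^c\log|\xi|^2_{h^*}$. On each fibre of $\pi$ this is the Fubini--Study
form, of volume $1$. After multiplying $\omega$ by a constant we may assume that
$$\Omega:=\theta+\pi^*\omega>0,$$
and we fix $B$ such that $\pi^*\omega\le B\Omega$. The bundle $E$ is nef if for
each $\delta>0$ there is a smooth $\varphi$ with $\theta_\varphi\ge-\delta\Omega$.

\begin{definition}[{\cite[Definition 1]{Wu}, after \cite{BDPP}}]\label{def:psef}
$E$ is \emph{strongly psef} if for each $\varepsilon>0$ there is a quasi-psh
function $\varphi$ on $\PP(E)$, with analytic singularities, such that
$\theta_\varphi\ge-\varepsilon\pi^*\omega$ and $\pi(\{\varphi=-\infty\})\ne X$.
\end{definition}

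The shape of the singularities will play no role. By an
\emph{$\varepsilon$-weight} we mean a quasi-psh function $\varphi$ on $\PP(E)$
which satisfies $\theta_\varphi\ge-\varepsilon\pi^*\omega$ and is smooth outside
$\pi^{-1}(Z)$ for some analytic set $Z\subsetneq X$, depending on $\varphi$. We
only use the following condition, which does not depend on $h$ or $\omega$:
\begin{equation}
\text{$E$ has an $\varepsilon$-weight for every $\varepsilon>0$.}\tag{W}
\end{equation}
A strongly psef bundle satisfies (W), with $Z=\pi(\{\varphi=-\infty\})$. This is
immediate if analytic singularities are defined with a smooth remainder. If the
remainder is only required to be bounded, apply (F3) with $c=\varepsilon$. We get
$\varphi'$, smooth outside $\pi^{-1}(Z)$, with
$\theta_{\varphi'}\ge-\delta(\theta+\pi^*\omega)$ for $\delta=(A+B)\varepsilon$.
Then $\varphi'/(1+\delta)$ is a $\delta$-weight.

We also recall the classical formula
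\begin{equation}\label{eq:c1}
\pi_*\theta^r=c_1(E,h),
\end{equation}
where $\pi_*$ is integration along the fibres. To check it at $x$, take a
holomorphic frame in which $h^*$ has matrix $H=I+O(|z|^2)$. Along $\pi^{-1}(x)$ we
have
$\theta=dd^c\log|\xi|^2+\sum_{j,k}\xi_j\overline\xi_k|\xi|^{-2}\,dd^cH_{jk}$.
The mean of $\xi_j\overline\xi_k|\xi|^{-2}$ over $\PP^{r-1}$ is $\delta_{jk}/r$,
so at $x$ we get $\pi_*\theta^r=\sum_jdd^cH_{jj}=dd^c\log\det H=c_1(E,h)$.

\section{Torsion-free sheaves}

Let $\cF$ be a torsion-free coherent sheaf of rank $r$ on $X$. Its determinant is
the line bundle $\det\cF=(\bigwedge^r\cF)^{**}$, and $c_1(\cF)=c_1(\det\cF)$.

\begin{definition}[\cite{Wu}]\label{def:sheaf}
$\cF$ is \emph{strongly psef} if $\sigma^*\cF/\tors$ is a strongly psef vector
bundle for some modification $\sigma:\tilde X\to X$.
\end{definition}

Here $(\tilde X,\tilde\omega)$ is a compact K\"ahler manifold, as in
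Definition~\ref{def:psef}. Allowing other modifications would change nothing
below: by Hironaka each is dominated by a K\"ahler one, and (W) is preserved by
pulling back under modifications.

The first lemma is a form of the familiar fact that blowing up a module amounts
to blowing up the ideal defined by its top exterior power (cf.\ \cite{Vil}).

\begin{lemma}\label{lem:free}
Suppose that $V=\sigma^*\cF/\tors$ is locally free. Then
$\det V\simeq\sigma^*\det\cF\otimes\cO(-D)$ for a divisor $D\ge0$, which can be
zero only if $\cF$ is locally free.
\end{lemma}

\begin{proof}
The image of the natural map $\Delta:\bigwedge^r\cF\to\det\cF$ is
$\cI\cdot\det\cF$ for a non-zero ideal sheaf $\cI$. The surjection
$\bigwedge^r\sigma^*\cF\to\det V$ has torsion kernel, so $\sigma^*\Delta$ factors
through a non-zero map of line bundles $\det V\to\sigma^*\det\cF$. Let $D$ be its
zero divisor, so that $\cI\cdot\cO_{\tilde X}=\cO(-D)$.

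If $D=0$, then $\cI$ has no zeros, because $\sigma$ is onto. Hence at any $x\in X$
there are $f_1,\dots,f_r\in\cF_x$ such that
$e=\Delta(f_1\wedge\dots\wedge f_r)$ generates $(\det\cF)_x$. Define
$\lambda:\cF_x\to\cO_x^{r}$ by Cramer's rule:
$$\lambda_i(f)\,e=\Delta(f_1\wedge\dots\wedge f_{i-1}\wedge f\wedge f_{i+1}\wedge\dots\wedge f_r).$$
It sends $f_1,\dots,f_r$ to the standard basis, so it is onto. Its kernel is
torsion-free of rank $0$, hence zero.
\end{proof}

\begin{lemma}\label{lem:descent}
Let $E$ be a vector bundle on $X$. If $\sigma^*E$ satisfies {\rm(W)}, so does $E$.
\end{lemma}

\begin{proof}
Write the closed positive current $\sigma_*\tilde\omega$ as $\beta+dd^c\chi$, with
$\beta$ smooth and $\chi$ quasi-psh, and choose $K>0$ with $\beta\le K\omega$. Let
$\varphi$ be an $\varepsilon$-weight for $(\sigma^*E,\sigma^*h)$. Over the
complement of some analytic set $Z\subsetneq X$, the map $\sigma$ is an
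isomorphism and $\varphi$, $\chi$ are smooth. There
$\varphi+\varepsilon\pi^*\chi$ is bounded above, and
$$\theta+dd^c(\varphi+\varepsilon\pi^*\chi)\ge-\varepsilon\pi^*\beta\ge-K\varepsilon\pi^*\omega.$$
By (F1) it extends to a $K\varepsilon$-weight for $E$.
\end{proof}

\section{Fibrewise energy}

We first work on a single projective space $\PP^{r-1}$, with
$\theta=dd^c\log|\xi|^2$ and $\xi=(\xi_1,\xi')$. The \emph{energy} of a smooth
real function $v$ is
$$\En(v)=\sum_{j=0}^{r-1}\int v\,\theta_v^j\wedge\theta^{r-1-j}
=\sum_{k=1}^{r}\binom rk\int v\,(dd^cv)^{k-1}\wedge\theta^{r-k}.$$

\begin{lemma}\label{lem:mono}
Let $v,w$ be smooth, with $\theta_v\ge0$, $\theta_w\ge0$ and $v\le w+C$ for a
constant $C$. Then $\En(v)\le\En(w)+rC$.
\end{lemma}

\begin{proof}
Put $v_s=w+s(v-w)$ for $0\le s\le1$. Differentiating the second expression for
$\En$ and integrating by parts, we find
$$\frac{d}{ds}\En(v_s)
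=\sum_{k=1}^rk\binom rk\int(v-w)\,(dd^cv_s)^{k-1}\wedge\theta^{r-k}
=r\int(v-w)\,\theta_{v_s}^{r-1}.$$
This is at most $rC$, because $\theta_{v_s}^{r-1}$ is a probability measure.
\end{proof}

Our model for a logarithmic pole, seen from a fibre at distance $t\in(0,1]$, is
the smooth function
$$\psi_t([\xi])=\log\frac{t^2|\xi_1|^2+|\xi'|^2}{|\xi|^2}\le0.$$

\begin{lemma}\label{lem:model}
For $0<\gamma\le1$ we have $\theta_{\gamma\psi_t}\ge0$ and
$\En(\gamma\psi_t)\le\gamma^r\log t^2+C_r$, where $C_r$ depends only on $r$.
\end{lemma}

\begin{proof}
Let $g$ be the automorphism $[\xi_1:\xi']\mapsto[t\xi_1:\xi']$. Then
$$\theta_{\gamma\psi_t}=(1-\gamma)\theta+\gamma g^*\theta\ge\gamma g^*\theta\ge0.$$
Since $\psi_t\le0$, each term in the first expression for $\En(\gamma\psi_t)$ is
non-positive. Keeping only the term $j=r-1$ gives
$$\En(\gamma\psi_t)\le\gamma^r\int\psi_t\,g^*\theta^{r-1}
=\gamma^r\int(\psi_t\circ g^{-1})\,\theta^{r-1}.$$
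Finally
$$\psi_t\circ g^{-1}([\xi])=\log\frac{|\xi|^2}{t^{-2}|\xi_1|^2+|\xi'|^2}
\le\log t^2+\log\frac{|\xi|^2}{|\xi_1|^2}.$$
The last term is non-negative and integrable, and we take its integral as $C_r$.
\end{proof}

We now let the fibre vary.

\begin{theorem}[Main technical lemma]\label{thm:tech}
Let $\varphi$ be an $\varepsilon$-weight, smooth outside $\pi^{-1}(Z)$. The
function $u(x)=\En(\varphi|_{\pi^{-1}(x)})$ on $X\setminus Z$ extends to a
quasi-psh function on $X$ such that
\begin{itemize}
\item[\rm(a)] $c_1(E,h)+r\varepsilon\omega+dd^cu\ge0$;
\item[\rm(b)] $\nu(u,\pi(p))\ge\min(\nu(\varphi,p),1)^r$ for every $p\in\PP(E)$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) We compute over $X\setminus Z$, where all forms are smooth. We have
$u=\pi_*(\varphi S)$, where $S=\sum_{j=0}^{r-1}\theta_\varphi^j\wedge\theta^{r-1-j}$
is closed. By \eqref{eq:c1},
$$dd^cu=\pi_*\big((\theta_\varphi-\theta)\wedge S\big)
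=\pi_*\theta_\varphi^r-c_1(E,h).$$
Moreover $\pi_*\theta_\varphi^{r-1}=1$, and $\pi_*\theta_\varphi^j=0$ for $j<r-1$
for reasons of degree. Hence
$$c_1(E,h)+r\varepsilon\omega+dd^cu=\pi_*(\theta_\varphi+\varepsilon\pi^*\omega)^r\ge0.$$
On each fibre over $X\setminus Z$ we have $\theta_\varphi\ge0$, so
Lemma~\ref{lem:mono} with $w=0$ gives $u\le r\sup\varphi$. By (F1), $u$ extends to
$X$ and satisfies (a).

(b) Put $x=\pi(p)$ and $\gamma=\min(\nu(\varphi,p),1)$; we may assume $\gamma>0$.
Take a closed coordinate ball $U=\{|z|\le1\}$ centred at $x$, and a smooth
orthonormal frame of $E^*$ near $U$ whose first vector at $x$ spans the line $p$.
The frame gives a diffeomorphism $\pi^{-1}(U)\simeq U\times\PP^{r-1}$. On each
fibre it is biholomorphic and carries $\theta$ to the standard Fubini--Study form.
The continuous function
$$\rho(z,[\xi])=\frac{|z|^2|\xi_1|^2+|\xi'|^2}{|\xi|^2}$$
vanishes only at $p=(0,[1:0])$. Near $p$ it is comparable to the square of the
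distance to $p$, a property unaffected by diffeomorphisms. Therefore
$\varphi\le\gamma\log\rho+C$ near $p$. After increasing $C$ this holds on all of
$\pi^{-1}(U)$, since $\varphi$ is bounded above. In other words,
$$\varphi|_{\pi^{-1}(z)}\le\gamma\psi_{|z|}+C\qquad(0<|z|\le1).$$
For such $z$ outside $Z$, Lemmas~\ref{lem:mono} and \ref{lem:model} give
$$u(z)\le\En(\gamma\psi_{|z|})+rC\le\gamma^r\log|z|^2+C_r+rC.$$
The resulting bound on $u$ extends across $Z$ by taking upper limits. Thus
$\nu(u,x)\ge\gamma^r$.
\end{proof}

\section{Bundles and sheaves with vanishing first Chern class}

\begin{theorem}[Main Theorem]\label{thm:main}
Suppose that $E$ is strongly psef, or just that it satisfies {\rm(W)}. If
$c_1(E)=0$, then $E$ is nef, hence numerically flat.
\end{theorem}

\begin{proof}
Let $\varphi$ be an $\varepsilon$-weight. By Theorem~\ref{thm:tech} and (F2), for
every $p\in\PP(E)$,
$$\min(\nu(\varphi,p),1)^r
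\le C_X\int_X\big(c_1(E,h)+r\varepsilon\omega\big)\wedge\omega^{n-1}
=r\varepsilon\,C_X\int_X\omega^n.$$
So for small $\varepsilon$ all Lelong numbers of $\varphi$ are less than
$c=C\varepsilon^{1/r}$, with $C$ independent of $\varepsilon$. Now (F3) gives a
function $\varphi'$, smooth on the whole of $\PP(E)$, with
$$\theta_{\varphi'}\ge-(B\varepsilon+AC\varepsilon^{1/r})\,\Omega.$$
As $\varepsilon$ is arbitrarily small, $E$ is nef.
\end{proof}

\begin{corollary}
A strongly psef torsion-free sheaf $\cF$ on $X$ with $c_1(\cF)=0$ is locally free
and numerically flat.
\end{corollary}

\begin{proof}
Take $\sigma$ as in Definition~\ref{def:sheaf}, and $V$, $D$ as in
Lemma~\ref{lem:free}. Then $c_1(V)=-\{D\}$. Apply Theorem~\ref{thm:tech}(a) to $V$,
integrate against $\tilde\omega^{n-1}$ and let $\varepsilon\to0$. This gives
$$0\le\int_{\tilde X}c_1(V)\wedge\tilde\omega^{n-1}=-\int_D\tilde\omega^{n-1}.$$
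Hence $D=0$, so $\cF$ is locally free and $V=\sigma^*\cF$. By
Lemma~\ref{lem:descent}, $\cF$ satisfies (W), and Theorem~\ref{thm:main} applies.
\end{proof}

\begin{remark}
Twisted bundles need no separate argument. Let $\beta$ be a smooth closed real
$(1,1)$-form on $X$. Replacing $\theta$ by $\theta+\pi^*\beta$ changes nothing on
the fibres, and adds $r\beta$ to the right side of \eqref{eq:c1}. So if (W) holds
for $\theta+\pi^*\beta$ and $c_1(E)+r\{\beta\}=0$, the same proof shows that the
class of $\theta+\pi^*\beta$ is nef.
\end{remark}

\begin{remark}
A non-K\"ahler version of the theorem was given by Chen \cite{Chen}. The proof of
Theorem~\ref{thm:main} works on any compact complex manifold with a Gauduchon
metric $\omega$ such that $\int_Xc_1(E,h)\wedge\omega^{n-1}=0$. Indeed, $d\omega=0$
was used only to apply (F1) and (F2), and one can argue locally instead. In a
chart where $\omega\le K\,dd^c|z|^2$, (F1) extends $u$ and shows that the closed
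current $T'=c_1(E,h)+r\varepsilon K\,dd^c|z|^2+dd^cu$ is positive. The current
$T=c_1(E,h)+r\varepsilon\omega+dd^cu$ differs from $T'$ by a smooth form and is
positive off the null set $Z$, so it is positive. Its mass is
$r\varepsilon\int_X\omega^n$. Thus $T'$ has mass $O(\varepsilon)$, and the Lelong
numbers of $u$ are $O(\varepsilon)$ on a smaller chart.
\end{remark}

\end{document}
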